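\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Matrix partitions: deciding whether there are finitely many minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that takes a symmetric matrix $M$ over $\{0,1,*\}$ and decides whether the graphs with an $M$-partition can be described by finitely many forbidden induced subgraphs. This is an effective answer to the characterization problem for matrix partitions, which had been solved for matrices of order at most five and for some special families.

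We also prove that if a matrix of order $m$ has finitely many minimal obstructions, then each of them has at most $f(m)$ vertices, for an elementary function $f$. Hence the obstructions can be computed from the matrix. Both results extend to list partitions.
\end{abstract}

\section{Introduction}

Let $M$ be a symmetric $m\times m$ matrix with entries in $\{0,1,*\}$. An \emph{$M$-partition} of a graph $G$ is a function $c:V(G)\to\{1,\dots,m\}$ such that distinct vertices $u,v$ are adjacent whenever $M(c(u),c(v))=1$, and non-adjacent whenever $M(c(u),c(v))=0$. The entry $*$ imposes no restriction. A graph is a \emph{minimal obstruction} for $M$ if it has no $M$-partition, while all its proper induced subgraphs have one.

These partitions were introduced by Feder, Hell, Klein and Motwani~\cite{FHKM}. They include $k$-colorings, homomorphisms to a fixed graph, and partitions into cliques and stable sets. The matrices
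\[
\begin{pmatrix}0&*\\ *&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&*\\ *&1\end{pmatrix}
\]
define the bipartite graphs and the split graphs. The minimal obstructions for the first are all the odd cycles, whereas the second has only three, namely $2K_2$, $C_4$ and $C_5$~\cite{FoH}. The following question was studied by Feder, Hell and Xie~\cite{FHX}, and is one of the main open problems in Hell's survey~\cite{Hell}.

\begin{problem}[The characterization problem]\label{prob}
Which matrices have only finitely many minimal obstructions?
\end{problem}

We summarize what is known. A matrix with a $*$ on the diagonal has no obstruction at all. If $M$ has no entry $*$, and has $k$ zeros and $\ell$ ones on the diagonal, then its minimal obstructions have at most $(k+1)(\ell+1)$ vertices, as shown by Feder and Hell~\cite{FH08}; see also~\cite{BNP}. A matrix is \emph{friendly} if $M(i,j)\ne *$ whenever $M(i,i)=M(j,j)$.

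\begin{theorem}[\cite{FHX}]
A matrix with no $*$ on the diagonal that is not friendly has infinitely many minimal obstructions. Every friendly matrix of order at most five has finitely many, but some friendly matrix of order six has infinitely many.
\end{theorem}

Montgomery~\cite{Mon} proved that almost all friendly matrices have infinitely many minimal obstructions. On the other hand, every matrix has only finitely many minimal obstructions that are cographs~\cite{FHH} or split graphs~\cite{FHS}. Barsukov and Kant\'e~\cite{BK} extended the setting to inputs that may themselves contain $*$, and related finiteness to homomorphism dualities.

For constraint satisfaction problems, the analogous question was settled by Larose, Loten and Tardif~\cite{LLT}, who showed that the existence of a finite set of obstructions is decidable. Their proof uses distances in the input and products of inputs. Neither tool is available for $M$-partitions, where every pair of vertices carries a constraint, being either an edge or a non-edge. To the best of our knowledge, no algorithm for Problem~\ref{prob} was known, nor any computable bound on the size of the obstructions in the finite case.

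Finiteness has also been studied extensively for $k$-coloring in hereditary classes; see~\cite{BC,Rz} for recent results. One of the tools there is the \emph{propagation path} of Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ}, a path along which each vertex removes a color from the list of the next one. Bonomo-Braberman, Chudnovsky, Goedgebeur, Maceli, Schaudt, Stein and Zhong~\cite{BCG} showed that in a hereditary class with no long propagation paths, the minimal obstructions to list $k$-coloring have bounded size. Their reason is that non-colorability is witnessed by a tree whose branching is bounded by the number of colors, and whose depth is bounded by the length of a propagation path. A similar count appears in one step of our proof.

Our first result is algorithmic.

\begin{theorem}\label{thm:decide}
There is an algorithm that, given a symmetric matrix $M$ over $\{0,1,*\}$, decides whether $M$ has finitely many minimal obstructions, and lists them if it does.
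\end{theorem}

The algorithm checks an explicit necessary and sufficient condition, stated in Theorem~\ref{thm:test}. The same condition gives our second result. A function is \emph{elementary} if it is bounded by a tower of exponentials of fixed height.

\begin{theorem}\label{thm:size}
There is an elementary function $f$ such that every matrix of order $m$ with a minimal obstruction on more than $f(m)$ vertices has infinitely many minimal obstructions.
\end{theorem}

In the list version of the problem, we fix a family $\mathcal L$ of subsets of $\{1,\dots,m\}$. Each vertex $v$ comes with a list $L(v)\in\mathcal L$, and we require $c(v)\in L(v)$. Minimal obstructions are now pairs $(G,L)$.

\begin{theorem}\label{thm:list}
Theorems~\ref{thm:decide} and~\ref{thm:size} also hold for list $M$-partitions with lists from any given family $\mathcal L$.
\end{theorem}

Our bounds are very large. The running time of the algorithm is elementary, but the algorithm is not practical, and we do not determine the exact complexity of Problem~\ref{prob}.

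The paper is organized as follows. Section~\ref{sec:defs} introduces trigraphs. In Section~\ref{sec:sorts} we treat inputs in which the vertices come in a bounded number of sorts. There we show that a long propagation path would generate infinitely many obstructions, and then bound branching and depth, in a count resembling that of~\cite{BCG}. In Section~\ref{sec:test} we encode the partitions of an arbitrary obstruction by words, and use Section~\ref{sec:sorts} to shorten these words one letter at a time. This shortening is the main new step, and it leads to Theorems~\ref{thm:decide} and~\ref{thm:size}. Section~\ref{sec:list} deals with lists.

\section{Basic definitions}\label{sec:defs}

Graphs are finite, and are simple unless loops are mentioned. We write $[k]$ for $\{1,\dots,k\}$. Throughout, $M$ is a symmetric matrix of order $m$, and the elements of $[m]$ are called \emph{colors}.

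We identify the entries $0$, $1$ and $*$ with the sets $\{0\}$, $\{1\}$ and $\{0,1\}$. For distinct vertices $u,v$ of a graph $G$, let $G(u,v)$ be $1$ if they are adjacent and $0$ otherwise. Thus $c$ is an $M$-partition of $G$ exactly when $G(u,v)\in M(c(u),c(v))$ for all distinct $u,v$.

A \emph{trigraph} $U$ consists of a finite set $V(U)$ and symmetric entries $U(u,v)\in\{0,1,*\}$, defined for all $u,v\in V(U)$, including $u=v$. A \emph{coloring} of $U$ is a function $c:V(U)\to[m]$ such that
\[
U(u,v)\subseteq M(c(u),c(v))\qquad\text{for all }u,v\in V(U).
\]
So an entry $*$ of $U$ demands that both adjacency and non-adjacency be allowed. We call $U$ \emph{colorable} if it has a coloring. For $W\subseteq V(U)$, the restriction of $U$ to $W$ is denoted by $U[W]$.

A trigraph $U$ is \emph{$s$-sorted} if there are a function $\sigma:V(U)\to[s]$ and a symmetric function $\beta:[s]\times[s]\to\{0,1\}$ such that $\beta(\sigma(u),\sigma(v))\in U(u,v)$ for all $u,v$. We call $\sigma(u)$ the \emph{sort} of $u$. In a sorted trigraph, every entry other than $*$ is determined by the sorts.

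\section{Obstructions with few sorts}\label{sec:sorts}

In this section we assume that $M$ has finitely many minimal obstructions, and we fix $K\ge1$ such that all of them have at most $K$ vertices. Our aim is a bound for sorted trigraphs that does not depend on $K$. Put
\[
F=2^{ms},\qquad q=sm^2\,2^{mF},\qquad \ell=F(q+2),\qquad \kappa(m,s)=F\,(mF)^{\ell}.
\]

\begin{proposition}\label{prop:sorts}
Suppose that $M$ has finitely many minimal obstructions. If $U$ is an $s$-sorted trigraph and $U[W]$ is colorable for every set $W$ of at most $\kappa(m,s)$ vertices, then $U$ is colorable.
\end{proposition}

Sorted trigraphs behave much like instances of a constraint satisfaction problem, and the proposition is a counterpart of the bounds in~\cite{LLT}. We give a direct proof.

\subsection{Unfolding a trigraph into a forest}

We first pass to forests, as is done for finite dualities in~\cite{NT}. The next claim is a standard application of the method of Erd\H os~\cite{Er}; compare~\cite{FV}.

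\begin{claim}\label{cl:sparse}
Let $\Gamma$ be a graph, possibly with loops, and let $g\ge4$. For all sufficiently large $n$ there is a simple graph $\Gamma'$ on $V(\Gamma)\times[n]$ with the following properties, where $\pi$ is the projection to $V(\Gamma)$.
\begin{enumerate}[(a)]
\item The map $\pi$ sends every edge of $\Gamma'$ to an edge or loop of $\Gamma$.
\item There is no cycle of length at most $g$ in $\Gamma'$.
\item If $uv$ is an edge or loop of $\Gamma$, and $X\subseteq\pi^{-1}(u)$ and $X'\subseteq\pi^{-1}(v)$ are disjoint sets of size at least $n/(3m)$, then $\Gamma'$ has an edge between $X$ and $X'$.
\end{enumerate}
\end{claim}

\begin{proof}
Include each pair permitted by (a) independently with probability $n^{-1+1/(2g)}$. The expected number of cycles of length at most $g$ is $O(\sqrt n)$, so with probability tending to $1$ there are fewer than $n$ of them.

For $X,X'$ as in (c), the number of edges between them is binomial with mean at least $n^{1+1/(2g)}/(9m^2)$. By Chernoff's bound, it is at most $n$ with probability $\exp(-\Omega(n^{1+1/(2g)}))$. There are $O(4^n)$ choices of $X,X'$, so with probability tending to $1$ each of them is joined by more than $n$ edges. Now delete one edge from every cycle of length at most $g$.
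\end{proof}

\begin{lemma}\label{lem:unfold}
Let $U$ be a trigraph that is not colorable, and choose values $\beta(u,v)=\beta(v,u)\in U(u,v)$ for all $u,v$. Then there are a forest $Y$ on at most $K$ vertices and a map $\pi:V(Y)\to V(U)$ such that
\begin{enumerate}[(a)]
\item $U(\pi(x),\pi(y))=*$ for every edge $xy$ of $Y$, and
\item the trigraph $Y^*$ on $V(Y)$, with entry $*$ on the edges of $Y$ and entry $\beta(\pi(x),\pi(y))$ on all other pairs $x,y$, is not colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph on $V(U)$ whose edges and loops are the pairs with entry $*$. Take $\Gamma'$ and $\pi$ from Claim~\ref{cl:sparse}, with $g=\max\{K,4\}$ and $n\ge6m$. Define a graph $G$ on $V(\Gamma')$ by
\[
G(x,y)=\begin{cases}1-\beta(\pi(x),\pi(y))&\text{if }xy\in E(\Gamma'),\\ \beta(\pi(x),\pi(y))&\text{otherwise.}\end{cases}
\]

Suppose that $G$ has an $M$-partition. For $u\in V(U)$, let $c(u)$ be a most frequent color on $\pi^{-1}(u)$. Given $u,v\in V(U)$, possibly equal, we can choose disjoint sets $X\subseteq\pi^{-1}(u)$ and $X'\subseteq\pi^{-1}(v)$, of colors $c(u)$ and $c(v)$ respectively, each of size at least $n/(3m)\ge2$. As $\Gamma'$ has no $4$-cycle, some pair between $X$ and $X'$ is a non-edge of $\Gamma'$. Hence $\beta(u,v)\in M(c(u),c(v))$. If $U(u,v)=*$, then another such pair is an edge of $\Gamma'$, and so $1-\beta(u,v)\in M(c(u),c(v))$ as well. Thus $c$ is a coloring of $U$, a contradiction.

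Therefore $G$ contains a minimal obstruction $G[W]$, and $|W|\le K$. The graph $Y=\Gamma'[W]$ is a forest and satisfies (a). A coloring of $Y^*$ would be an $M$-partition of $G[W]$, which proves (b).
\end{proof}

Whenever (a) holds, a coloring of $U[\pi(V(Y))]$ composed with $\pi$ is a coloring of $Y^*$. This gives the following; see also~\cite{BK}.

\begin{corollary}\label{cor:local}
If $U$ is a trigraph and $U[W]$ is colorable for every set $W$ of at most $K$ vertices, then $U$ is colorable.
\end{corollary}

\subsection{Propagation paths in the forest}

Let $U$ be an $s$-sorted trigraph that is not colorable, with $\sigma$ and $\beta$ as in Section~\ref{sec:defs}. For any graph $Y$ whose vertices have sorts $\sigma(x)\in[s]$, let $Y^*$ be the trigraph with entry $*$ on the edges of $Y$ and entry $\beta(\sigma(x),\sigma(y))$ on all other pairs.

By Lemma~\ref{lem:unfold}, there is a forest $Y$ with sorts such that $Y^*$ is not colorable, together with a map $\pi:V(Y)\to V(U)$ that preserves sorts and sends edges to pairs with entry $*$. We fix such a forest with as few vertices as possible, and choose a root in each of its components.

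A \emph{frame} is a function $\mu$ that assigns to every $i\in[s]$ a possibly empty set $\mu(i)\subseteq[m]$, such that
\[
\beta(i,j)\in M(a,b)\qquad\text{for all }i,j\in[s],\ a\in\mu(i),\ b\in\mu(j).
\]
There are at most $F$ frames. A \emph{$\mu$-coloring} of a graph $H$ with sorts is a function $c$ with $c(x)\in\mu(\sigma(x))$ for every vertex $x$, and $M(c(x),c(y))=*$ for every edge $xy$.

Observe that $H^*$ is colorable if and only if $H$ has a $\mu$-coloring for some frame $\mu$. Indeed, every $\mu$-coloring is a coloring of $H^*$, and given a coloring of $H^*$, we can let $\mu(i)$ be the set of colors used on sort $i$. Also, $H$ has a $\mu$-coloring if and only if each of its components has one.

For $x\in V(Y)$, let $Y_x$ be the tree formed by $x$ and its descendants. Let $\Lambda_\mu(x)$ be the set of colors that $x$ receives in the $\mu$-colorings of $Y_x$. These lists are obtained by updating from the leaves towards the roots:
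\begin{equation}\label{eq:update}
\Lambda_\mu(x)=\{a\in\mu(\sigma(x)):\text{ each child $y$ of $x$ has some $b\in\Lambda_\mu(y)$ with }M(a,b)=*\}.
\end{equation}
The forest has a $\mu$-coloring exactly when $\Lambda_\mu$ is non-empty at every root. The downward paths of $Y$ play the role of propagation paths.

\begin{claim}\label{cl:branch}
The forest $Y$ has at most $F$ components, and each vertex has at most $mF$ children.
\end{claim}

\begin{proof}
For each frame $\mu$, choose a component with no $\mu$-coloring. The union of the chosen components has no $\mu$-coloring for any $\mu$, so by minimality it is all of $Y$.

Now fix a vertex $x$. For each frame $\mu$ and each $a\in\mu(\sigma(x))\setminus\Lambda_\mu(x)$, mark one child that excludes $a$ in~\eqref{eq:update}. If some child $y$ is unmarked, then deleting $Y_y$ changes none of the lists at $x$, and hence none of the lists at the roots. This contradicts the minimality of $Y$.
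\end{proof}

\begin{claim}\label{cl:depth}
Every vertex of $Y$ is at distance less than $\ell$ from its root.
\end{claim}

\begin{proof}
Suppose that $x_0-x_1-\dots-x_\ell$ is a path starting at a root. By minimality, for each $p$ the forest $Y-x_p$ has a $\mu$-coloring for some frame $\mu$. Among the $F+1$ indices $0,\,q+2,\,2(q+2),\dots,\ell$ we find two, say $p<p'$, for which the same frame $\mu$ works. Let $\varphi$ and $\psi$ be $\mu$-colorings of $Y-x_p$ and $Y-x_{p'}$, respectively.

For $p<i<p'$, record the sort of $x_i$, the colors $\varphi(x_i)$ and $\psi(x_i)$, and the lists $\Lambda_\nu(x_i)$ for all frames $\nu$. There are at most $q$ possible records and at least $q+1$ indices. So two vertices $x_i,x_j$ with $p<i<j<p'$ have the same record.

Let $Z$ be obtained from $Y_{x_i}$ by deleting the proper descendants of $x_j$. Let $Y'$ be obtained from $Y$ by replacing $Z$ with a chain of $K$ copies of $Z$, where the vertex $x_j$ of each copy is identified with the vertex $x_i$ of the next. The top of the chain takes the place of $x_i$, and the bottom takes the place of $x_j$. The sorts of $Y'$ are well defined, because $\sigma(x_i)=\sigma(x_j)$.

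We have $\Lambda_\nu(x_i)=\Lambda_\nu(x_j)$ for every frame $\nu$. Applying~\eqref{eq:update} to the copies from the bottom upwards, we see that the top vertex of each copy has these same lists. So the roots of $Y'$ have the same lists as those of $Y$, and $(Y')^*$ is not colorable.

On the other hand, $\varphi(x_i)=\varphi(x_j)$, so repeating $\varphi$ on every copy gives a $\mu$-coloring of $Y'-x_p$. In the same way, $\psi$ gives a $\mu$-coloring of $Y'-x_{p'}$. The distance between $x_p$ and $x_{p'}$ in $Y'$ exceeds $K$. Hence, if $W$ is a set of at most $K$ vertices, each component of $Y'[W]$ misses $x_p$ or $x_{p'}$, and so has a $\mu$-coloring. It follows that $(Y')^*[W]$ is colorable for every such $W$. This contradicts Corollary~\ref{cor:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sorts}.]
Suppose that $U$ is not colorable, and take $Y$ and $\pi$ as above. By Claims~\ref{cl:branch} and~\ref{cl:depth},
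\[
|V(Y)|\le F\bigl(1+mF+\dots+(mF)^{\ell-1}\bigr)\le\kappa(m,s).
\]
So $U[\pi(V(Y))]$ is colorable by hypothesis. Composing with $\pi$, we obtain a coloring of $Y^*$, a contradiction.
\end{proof}

\section{A finite test for arbitrary matrices}\label{sec:test}

We now drop the assumption that $M$ has finitely many minimal obstructions, and state it explicitly where it is needed. Put
\[
d=3m+1,\qquad r_m=d\cdot\kappa(m,4^m)+1.
\]

\subsection{Coherent relations and their words}

A relation $P\subseteq[m]\times[m]$ is \emph{coherent} if
\[
M(a,a')\cap M(b,b')\ne\emptyset\qquad\text{for all }(a,b),(a',b')\in P,
\]
where the two pairs may be equal. A \emph{$P$-word} of length $r$ is a sequence $w=w_1\dots w_r$ of colors and \emph{blanks} such that
\begin{enumerate}[(i)]
\item at most $d$ of its positions are blank, and
\item $(w_i,w_j)\in P$ whenever $i\le j+1$ and neither $w_i$ nor $w_j$ is blank.
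\end{enumerate}
Note that (ii) covers the cases $i=j$ and $i=j+1$. This is what will allow us to repeat a letter, and to compare two words after shifting one of them by a position.

\begin{claim}\label{cl:shift}
Let $P$ be coherent, and let $w,w'$ be $P$-words of the same length. Then some $\varepsilon\in\{0,1\}$ lies in $M(w_i,w'_j)$ for all $i,j$ such that $|i-j|\le1$ and neither $w_i$ nor $w'_j$ is blank.
\end{claim}

\begin{proof}
Pairwise intersecting non-empty subsets of $\{0,1\}$ have a common element. So it suffices to consider two such pairs of indices $(i,j)$ and $(i',j')$, where we may assume $i+j\le i'+j'$. Then $2i-1\le i+j\le i'+j'\le2i'+1$, so $i\le i'+1$. Similarly $j\le j'+1$. By (ii), both $(w_i,w_{i'})$ and $(w'_j,w'_{j'})$ belong to $P$. Coherence now gives $M(w_i,w'_j)\cap M(w_{i'},w'_{j'})\ne\emptyset$.
\end{proof}

For a coherent relation $P$, let $U_r(P)$ be the trigraph whose vertices are the $P$-words of length $r$, with entries
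\[
U_r(P)(w,w')=\bigcap_i M(w_i,w'_i).
\]
Here $i$ runs over the positions where neither word is blank, and the entry is $*$ if there is no such position. By Claim~\ref{cl:shift} the intersection is never empty, so this is indeed a trigraph. It is modeled on the one-tolerant powers of~\cite{LLT}, restricted to a set of words on which the entries make sense.

Let $R(m,r)$ be the least $n$ such that, whenever the $4$-subsets of $[n]$ are divided into $2^{m^2}$ classes, some $r$-subset has all its $4$-subsets in one class. By the bound of Erd\H os and Rado~\cite{ER}, the function $R$ is elementary. We can now state our answer to Problem~\ref{prob}.

\begin{theorem}\label{thm:test}
For a symmetric matrix $M$ of order $m$, the following are equivalent.
\begin{enumerate}[(a)]
\item There are finitely many minimal obstructions for $M$.
\item The trigraph $U_{r_m}(P)$ is colorable for every coherent relation $P$.
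\item Every minimal obstruction for $M$ has fewer than $R(m,r_m)$ vertices.
\end{enumerate}
\end{theorem}

For example, the matrix of split graphs has $M(1,1)\cap M(2,2)=\emptyset$, so no coherent relation contains $(1,2)$ or $(2,1)$. Each $P$-word then uses only one color, and assigning that color to it verifies (b).

\subsection{From an obstruction to words}

\begin{lemma}\label{lem:ramsey}
Let $r\ge5$. If $M$ has a minimal obstruction on at least $R(m,r)$ vertices, then $U_r(P)$ is not colorable for some coherent relation $P$.
\end{lemma}

\begin{proof}
Let $G$ be such an obstruction, with vertices $v_1,\dots,v_n$, and let $\varphi_i$ be an $M$-partition of $G-v_i$. We say that a vertex $u$ \emph{reads $aabb$} at $i_1<i_2<i_3<i_4$ if
\[
\varphi_{i_1}(u)=\varphi_{i_2}(u)=a\qquad\text{and}\qquad\varphi_{i_3}(u)=\varphi_{i_4}(u)=b,
\]
where $a=b$ is allowed. Classify each quadruple of indices by the set of pairs $(a,b)$ such that some vertex reads $aabb$ at it. By the choice of $n$, we may renumber, keeping the order of the selected indices, so that all quadruples in $[r]$ have the same set $P$.

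We first check that $P$ is coherent. Let $(a,b),(a',b')\in P$. If these pairs are different, take vertices $u$ and $u'$ reading $aabb$ and $a'a'b'b'$ at $1,2,3,4$. Then $u\ne u'$, and the partitions $\varphi_1$ and $\varphi_4$ show that $G(u,u')\in M(a,a')\cap M(b,b')$. If the pairs are equal and $a\ne b$, take $u$ reading $aabb$ at $1,2,3,5$ and $u'$ reading $aabb$ at $1,3,4,5$. Then $u\ne u'$, since $\varphi_3(u)=b$ and $\varphi_3(u')=a$. Now $\varphi_1$ and $\varphi_5$ show that $G(u,u')\in M(a,a)\cap M(b,b)$. If all four colors are equal, there is nothing to prove.

For $u\in V(G)$, write down the sequence $\varphi_1(u)\dots\varphi_r(u)$, with a blank at position $i$ if $u=v_i$. Then replace the first occurrence and the last two occurrences of each color by blanks, and call the result $w(u)$. It has at most $3m+1=d$ blanks.

To verify (ii), let $w(u)$ have colors $a$ and $b$ at positions $i$ and $j$, where $i\le j+1$. In the original sequence, each of these two letters has an earlier occurrence and two later ones. We find a quadruple at which $u$ reads $aabb$, as follows.
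\begin{itemize}
\item If $a=b$, then $a$ occurs at least four times.
\item If $a\ne b$ and $i<j$, use the first $a$, the positions $i$ and $j$, and the last $b$.
\item If $a\ne b$ and $i=j+1$, use the first $a$, the position $i$, and the last two occurrences of $b$. These come after $j$ and differ from $i$, so they come after $i$.
\end{itemize}
Hence $(a,b)\in P$, and $w(u)$ is a $P$-word.

For distinct $u,u'\in V(G)$ we have $G(u,u')\in U_r(P)(w(u),w(u'))$, because each $\varphi_i$ is an $M$-partition. So if $h$ were a coloring of $U_r(P)$, then $u\mapsto h(w(u))$ would be an $M$-partition of $G$, which is impossible.
\end{proof}

\subsection{Shortening the words}

The trigraphs $U_r(P)$ need not have a bounded number of sorts, since the entry of two words may depend on which of them changes color first. The next proof shows that a coloring of $U_{r+1}(P)$ supplies sorts for $U_r(P)$.

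\begin{lemma}\label{lem:shorten}
Suppose that $M$ has finitely many minimal obstructions. Let $P$ be coherent and let $r\ge r_m$. If $U_{r+1}(P)$ is colorable, then so is $U_r(P)$.
\end{lemma}

\begin{proof}
Let $h$ be a coloring of $U_{r+1}(P)$. For a $P$-word $w$ of length $r$ and a position $i$ where it is not blank, let
\[
w^{(i)}=w_1\dots w_{i-1}\,w_i\,w_i\,w_{i+1}\dots w_r .
\]
This is again a $P$-word. Indeed, it has as many blanks as $w$, and if two of its positions satisfy $k\le k'+1$, then so do the positions of $w$ from which they were copied. Define
\[
S(w)=\{h(w^{(i)}): w_i\text{ is not blank}\}\subseteq[m].
\]
We use the sets $S(w)$ as sorts. There are at most $2^m$ of them.

Let $S=S(w)$ and $S'=S(w')$ be two sorts, possibly equal, and let $\varepsilon$ be given by Claim~\ref{cl:shift} for $w$ and $w'$. Consider any two words $w^{(i)}$ and $w'^{(j)}$. At position $k$, the first has $w_{k-1}$ or $w_k$, and the second has $w'_{k-1}$ or $w'_k$. Therefore
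\[
\varepsilon\in U_{r+1}(P)\bigl(w^{(i)},w'^{(j)}\bigr)\subseteq M\bigl(h(w^{(i)}),h(w'^{(j)})\bigr).
\]
So we can choose values $\beta(S,S')=\beta(S',S)\in\{0,1\}$, for all sorts $S,S'$, such that
\begin{equation}\label{eq:beta}
\beta(S,S')\in M(a,a')\qquad\text{for all }a\in S,\ a'\in S'.
\end{equation}

Let $U'$ be the trigraph on the $P$-words of length $r$ with entries
\[
U'(w,w')=U_r(P)(w,w')\cup\{\beta(S(w),S(w'))\}.
\]
It is $2^m$-sorted, and in particular $4^m$-sorted. Let $W$ be a set of at most $\kappa(m,4^m)$ words. Since $r>d|W|$, there is a position $i$ at which no word of $W$ is blank. For $w,w'\in W$ we have
\[
U_r(P)(w,w')=U_{r+1}(P)\bigl(w^{(i)},w'^{(i)}\bigr)\subseteq M\bigl(h(w^{(i)}),h(w'^{(i)})\bigr).
\]
Together with~\eqref{eq:beta}, this shows that $w\mapsto h(w^{(i)})$ is a coloring of $U'[W]$. By Proposition~\ref{prop:sorts}, the trigraph $U'$ is colorable. Every coloring of $U'$ is also a coloring of $U_r(P)$.
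\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}.]
Lemma~\ref{lem:ramsey} shows that (b) implies (c), and clearly (c) implies (a).

Assume (a), and let $K\ge1$ bound the number of vertices of the minimal obstructions. Let $P$ be coherent, and choose $r\ge r_m$ with $r>dK$. For every set $W$ of at most $K$ words of $U_r(P)$, there is a position $i$ at which none of them is blank, and then $w\mapsto w_i$ is a coloring of $U_r(P)[W]$. By Corollary~\ref{cor:local}, the trigraph $U_r(P)$ is colorable. Applying Lemma~\ref{lem:shorten} repeatedly, we find that $U_{r_m}(P)$ is colorable. This proves (b).
\end{proof}

\subsection{The algorithm and its complexity}\label{sec:alg}

\begin{proof}[Proof of Theorems~\ref{thm:decide} and~\ref{thm:size}.]
The function $m\mapsto r_m$ is elementary, and hence so is $f(m)=R(m,r_m)$. Theorem~\ref{thm:size} follows, because (a) implies (c) in Theorem~\ref{thm:test}.

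To decide finiteness, we test condition (b). We go through the $2^{m^2}$ relations $P$ on $[m]$ and keep the coherent ones. For each of them we construct $U_{r_m}(P)$, which has at most $(m+1)^{r_m}$ vertices, and try all functions from its vertex set to $[m]$. If (b) holds, we list the minimal obstructions by examining all graphs on fewer than $f(m)$ vertices. The total running time is elementary in $m$.
\end{proof}

\section{Generalization to list partitions}\label{sec:list}

It remains to carry lists through the argument. We did not use any assumption on the diagonal of $M$, so matrices with a $*$ on the diagonal, which are no longer trivial, need no special treatment.

\begin{proof}[Proof of Theorem~\ref{thm:list}.]
Give every vertex of every graph and trigraph a list from $\mathcal L$, and require all partitions and colorings to respect the lists. We go through the changes.

In Lemma~\ref{lem:unfold}, a vertex $x$ of $G$ or $Y$ receives the list of $\pi(x)$. A most frequent color on $\pi^{-1}(u)$ then lies in the list of $u$, so the lemma and Corollary~\ref{cor:local} remain valid.

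In a sorted trigraph, we now require vertices of the same sort to have the same list. In a frame, we require $\mu(i)$ to be contained in the list of sort $i$. The forests of Section~\ref{sec:sorts} take their lists from their sorts. With these definitions, Claims~\ref{cl:branch} and~\ref{cl:depth} and Proposition~\ref{prop:sorts} hold with the same proofs.

The vertices of $U_r(P)$ become the pairs $(w,A)$, where $w$ is a $P$-word of length $r$ and $A\in\mathcal L$ contains every color of $w$. The list of $(w,A)$ is $A$, and the entries depend only on the words, as before. In Lemma~\ref{lem:ramsey}, we map $u$ to $(w(u),L(u))$.

In Lemma~\ref{lem:shorten}, we let $S(w,A)$ be the set of all colors $h(w^{(i)},A)$, and take the pair $(S(w,A),A)$ as the sort of $(w,A)$. There are at most $4^m$ sorts, as allowed by the definition of $r_m$. The colorings $(w,A)\mapsto h(w^{(i)},A)$ used in that lemma respect the lists. So do the colorings $(w,A)\mapsto w_i$ used in the proof of Theorem~\ref{thm:test}.

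Thus Theorem~\ref{thm:test} holds for lists from $\mathcal L$. The proof is completed as in Section~\ref{sec:alg}, with the same function $f$.
\end{proof}

\end{document}
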